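# A short proof of Gross's theorem on the Yang–Mills heat equation with finite action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross proved global existence and uniqueness for the Yang–Mills heat equation with initial data in $H_a$, $\frac12\le a<1$, on $\mathbb R^3$ and on bounded convex domains. We give a short proof that quotes only classical linear results. The main point is that the basic weighted energy estimate is exactly a real interpolation condition for $H_a$. The proof also removes two hypotheses: convexity of the domain, and smallness of the data in the critical case $a=\frac12$.

## 1. Introduction

### Setting

Let $M$ be $\mathbb R^3$, or the closure of a bounded open subset of $\mathbb R^3$ with smooth boundary and outer normal $\nu$. Boundary conditions are void if $M=\mathbb R^3$. Let $K$ be a compact group of unitary or orthogonal matrices, with an invariant inner product on its Lie algebra $\mathfrak k$.

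We identify $\mathfrak k$-valued 1-forms and 2-forms with $\mathfrak k$-valued vector fields, and put
$$[u\times v]_i=\sum_{j,k}\epsilon_{ijk}[u_j,v_k],\qquad [u\cdot v]=\sum_j[u_j,v_j].$$
The expression $\langle u,[v\times w]\rangle$ is symmetric in $u,v,w$. For a connection $A$, the operators $\nabla_A$, $\operatorname{curl}_A$, $\operatorname{div}_A$ are formed with $D_j=\partial_j+[A_j,\cdot]$ in place of $\partial_j$. A map $g:M\to K$ acts by $A^g=g^{-1}Ag+g^{-1}\nabla g$. The Yang–Mills heat equation is
$$A'=-\operatorname{curl}_AB,\qquad B=\operatorname{curl}A+\tfrac12[A\times A].\tag{1}$$

Write $W_1=W^{1,2}(M)$, and $(\cdot,\cdot)$ for the $L^2$ pairing. Fix Neumann (N) or Dirichlet (D) conditions, and define two subspaces of $W_1$ by the following conditions on $\partial M$.

| | $H_1$ (connections) | $\tilde H_1$ (curvatures) |
|---|---|---|
| (N) | $u\cdot\nu=0$ | $u\times\nu=0$ |
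| (D) | $u\times\nu=0$ | $u\cdot\nu=0$ |

In the language of forms, these say that the normal part (N) or the tangential part (D) vanishes. Let $-\Delta$ be the self-adjoint operator of the form $\|\operatorname{curl}u\|_2^2+\|\operatorname{div}u\|_2^2$ on $H_1$. Put $L=1-\Delta$, and let $H_s$, $s\in\mathbb R$, be the scale of spaces with norms $\|L^{s/2}u\|_2$.

We use Gross's definitions [G].

- A *strong solution* on $(0,T)$ is a map $A\in C((0,T);W_1)\cap C^1((0,T);L^2)$ such that $B(t)\in W_1$ and (1) holds for each $t$.
- An *almost strong solution* need not lie in $C((0,T);W_1)$. Its curvature is computed in distributions.
- A solution has *initial value* $A_0$ if $A(t)\to A_0$ in $L^2$ as $t\downarrow0$.
- It has *finite $a$-action* if $\int_0^\epsilon t^{-a}\|B(t)\|_2^2\,dt<\infty$ for some $\epsilon>0$.
- $\mathcal G_{1+a}$ is the set of $g:M\to K$ with $g-I\in W_1$ and $g^{-1}\nabla g\in H_a$, and with $g=I$ on $\partial M$ in case (D).

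We call a strong solution *admissible* if it satisfies the boundary condition of Gross's uniqueness statement: for all $t>0$, $B\times\nu=0$ in case (N), and $A\times\nu=0$ in case (D).

**Theorem.** *Let $\frac12\le a<1$ and $A_0\in H_a$.*

1. *There are an almost strong solution $A$ on $(0,\infty)$ with initial value $A_0$, and $g\in\mathcal G_{1+a}$, such that $A^g$ is a strong solution.*
2. *Both $A$ and $A^g$ lie in $C([0,\infty);H_a)$ and have finite $a$-action.*
3. *For $t>0$, the curvatures of $A(t)$ and $A(t)^g$ lie in $\tilde H_1$, and $A(t)^g\in H_1$.*
4. *Two admissible solutions with finite $\frac12$-action and the same initial value coincide.*

Finite $a$-action implies finite $\frac12$-action, so part 4 gives uniqueness for every $a$.

### Previous results

For $H_1$ data, global existence and uniqueness are due to Råde [R] on closed three-manifolds, and to Charalambous and Gross [CG1] on manifolds with boundary. For $\mathbb R^3$ see Sadun [Sa] and Oh [O].

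For $H_a$ data, the theorem is due to Gross [G, Theorems 2.10 and 2.11], with two restrictions.

- The domain $M$ is $\mathbb R^3$ or convex.
- When $a=\frac12$, part 2 and the assertion $g\in\mathcal G_{3/2}$ require $\|A_0\|_{H_{1/2}}$ to be small.

See also [CG3] and the survey [C]. I know of no other proof. The results at critical regularity in [OT, CCH, CH] concern dimensions four and higher.

Gross solves a strictly parabolic equation for a connection $C$ and then integrates an ODE for a gauge transformation starting from the singular time $t=0$. Most of [G] is devoted to showing that this produces a continuous path in $\mathcal G_{1+a}$. That requires higher energy estimates for $C$, Neumann domination [CG2], a theory of the critical gauge group as a topological group, and an integral representation of $g^{-1}dg$. Long-time existence and part of uniqueness are imported from [CG1].

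### What is new

We prove the theorem without the two restrictions and without any of that machinery. The simplifications are as follows.

- **Finite action by itself implies continuity in $H_a$.** Finite $a$-action gives
$$\int_0^T\big(t^{1-a}\|A'\|_2^2+t^{2-a}\|A'\|_{H_1}^2\big)dt<\infty,$$
and one Cauchy–Schwarz inequality then shows that $\int_0^TA'\,dt$ converges in $H_a$.
- **The gauge ODE need only converge in $L^2$.** Its limit $g$ relates two connections already known to lie in $H_a$, and this forces $g\in\mathcal G_{1+a}$. No topology on the gauge group is needed.
- **The iteration that constructs $C$ also bounds its action**, for data of any size.
- **The bound on $\|B\|_\infty$ needed for uniqueness is a div–curl estimate at fixed time.** No maximum principle is used, and hence no convexity.

No result about the Yang–Mills equation is quoted, not even the $H_1$ theory.

Several ingredients are borrowed and reproved here. The parabolic gauge is due to Zwanziger, Donaldson and Sadun [Z, D, Sa]. The iteration is that of Fujita and Kato [FK], as in [G], with the classical device of complex time. Lemma 1 and the comparison of two solutions in Lemma 4 come from [CG1]. The weighted energy estimates, the multiplier bound in Lemma 3, the gauge function normalized at a positive time, and the use of $\int t\|B\|_\infty^2dt$ for uniqueness all occur in [G]. Lemma 2 is a Hilbert space case of the Lions–Peetre method [LP]. Controlling a connection in a critical norm by integrating in heat time is also an idea of Oh and Tataru [OT] on $\mathbb R^4$.

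## 2. Linear tools

Besides the Sobolev, trace and interpolation theorems, we use three classical facts.

**(F1)** Let $1<p<\infty$ and $u\in H_1\cup\tilde H_1$. If $u,\operatorname{curl}u,\operatorname{div}u\in L^p$, then $u\in W^{1,p}$ and
$$\|u\|_{W^{1,p}}\lesssim\|u\|_p+\|\operatorname{curl}u\|_p+\|\operatorname{div}u\|_p.$$
See [AS]. On $\mathbb R^3$ this is the Calderón–Zygmund inequality.

**(F2)** For $u\in H_1\cup\tilde H_1$, Gaffney's inequality holds [Sc, §2.1]:
$$\|\nabla u\|_2^2\le\|\operatorname{curl}u\|_2^2+\|\operatorname{div}u\|_2^2+c\int_{\partial M}|u|^2.$$

**(F3)** The operator $L^{-1}:W^{m,2}\to W^{m+2,2}$ is bounded for integers $m\ge0$. On $\partial M$, elements of $H_2$ satisfy $\operatorname{curl}u\times\nu=0$ in case (N), and $\operatorname{div}u=0$ in case (D). See [T, Chapter 5, §9].

Interpolation gives $H_{1/2}\subset L^3$ and $H_{3/2}\subset W^{1,3}$, and duality gives $L^{3/2}\subset H_{-1/2}$. We also have
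$$\|u\|_3\lesssim\|u\|_2+\|\operatorname{curl}u\|_{L^{3/2}+L^2}+\|\operatorname{div}u\|_{3/2},\qquad u\in H_1.\tag{2}$$
For bounded $M$ this follows from (F1) and $W^{1,3/2}\subset L^3$. On $\mathbb R^3$ it follows from Plancherel's theorem, by which $\|u\|_{H_{1/2}}^2$ is the sum of the squared $H_{-1/2}$ norms of $u$, $\operatorname{curl}u$ and $\operatorname{div}u$. Finally, Green's formula gives
$$(\operatorname{curl}_Au,v)=(u,\operatorname{curl}_Av)\quad\text{if }A,u,v\in W_1\text{ and }u\times\nu=0.\tag{3}$$

**Lemma 1.** *Let $A\in W_1$ have curvature $B$, let $u\in H_1\cup\tilde H_1$, and put $N_A(u)=\|\nabla_Au\|_2+\|u\|_2$. With constants independent of $A$,*
$$|(B,[u\times u])|\le\epsilon N_A(u)^2+c_\epsilon\|B\|_2^4\|u\|_2^2\qquad(\epsilon>0),\tag{4}$$
$$\|u\|_6^2\lesssim N_A(u)^2\lesssim\|\operatorname{curl}_Au\|_2^2+\|\operatorname{div}_Au\|_2^2+(1+\|B\|_2^4)\|u\|_2^2.\tag{5}$$

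*Proof.* Kato's inequality $|\nabla|u||\le|\nabla_Au|$ gives $\|u\|_6\lesssim N_A(u)$ and $\int_{\partial M}|u|^2\lesssim\|u\|_2N_A(u)$. Since $\|u\|_4^2\le\|u\|_2^{1/2}\|u\|_6^{3/2}$, Young's inequality gives (4).

Put $z=[u\times u]$ and
$$P_A=|\operatorname{curl}_Au|^2+|\operatorname{div}_Au|^2-|\nabla_Au|^2=\sum_{i,j}\big(\langle D_iu_i,D_ju_j\rangle-\langle D_iu_j,D_ju_i\rangle\big).$$
Expanding, and using invariance of the inner product and the Jacobi identity,
$$P_A-P_0=\sum_{i,j}\big(2\langle A_i,\partial_j[u_i,u_j]\rangle+\langle[A_i,A_j],[u_i,u_j]\rangle\big)=\langle A,\operatorname{curl}z\rangle+\tfrac12\langle[A\times A],z\rangle.$$
Here $z\in W^{1,3/2}\cap L^2$, and either boundary condition on $u$ gives $z\times\nu=0$. Thus $(A,\operatorname{curl}z)=(\operatorname{curl}A,z)$, first for smooth $A$ and then by density. So $\int P_A=\int P_0+(B,z)$. By (F2), $\int P_0\ge-c\|u\|_2N_A(u)$. Now (4) gives (5). ∎

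**Lemma 2.** *For $0<a<1$, $0<r<s$ and $f\in L^2((r,s);H_1)$,*
$$\Big\|\int_r^sf\,dt\Big\|_{H_a}^2\le\frac{\pi}{\sin\pi a}\int_r^s\big(t^{1-a}\|f\|_2^2+t^{2-a}\|f\|_{H_1}^2\big)\,dt.$$

*Proof.* By the spectral theorem, $L$ is multiplication by a function $\mu\ge1$ on some measure space. At each point of that space,
$$\mu^a\Big|\int_r^sf\,dt\Big|^2\le\int_0^\infty\frac{\mu^a\,dt}{t^{1-a}(1+t\mu)}\ \int_r^st^{1-a}(1+t\mu)|f|^2\,dt.$$
The first factor on the right equals $\pi/\sin\pi a$. Integrate over the measure space. ∎

**Lemma 3.** *Let $g:M\to K$ satisfy $\nabla g\in L^2\cap L^3$. Conjugation by $g$, or by $g^{-1}$, is bounded on $W_1$, on $\tilde H_1$, and on $H_a$ for $0\le a\le1$. If $\hat A$ is a strong solution with curvature $\hat B$, then $A=\hat A^{g^{-1}}$ is an almost strong solution with curvature $g\hat Bg^{-1}$.*

*Proof.* Conjugation is isometric on $L^2$ and preserves both boundary conditions. Also
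$$\|\nabla(gug^{-1})\|_2\lesssim\|\nabla u\|_2+\|\nabla g\|_3\|u\|_6.$$
The first claim follows, using interpolation between $H_0$ and $H_1$.

The usual computations of $B=g\hat Bg^{-1}$ and $\nabla_A(gug^{-1})=g(\nabla_{\hat A}u)g^{-1}$ use only the product rule and the identity $d(g\,d(g^{-1}))=dg\wedge d(g^{-1})$. That identity holds in distributions, as one sees by mollifying $g$ and $g^{-1}$ separately. Since $A'=g\hat A'g^{-1}$, the second claim follows. ∎

## 3. Solutions with finite action

In this section $A$ is any admissible solution on $(0,T)$ with $T<\infty$, and $E=A'$. No initial value is assumed. Constants may depend on the solution and on $T$. Note that $B\in C((0,T);L^2)$.

**Lemma 4.** *For $s,t\in(0,T)$ we have $B(t)\in\tilde H_1$, $A(t)-A(s)\in H_1$, and $\operatorname{div}_AB=\operatorname{div}_AE=0$. If $A_1,A_2$ are admissible and $w=A_1-A_2$, then*
$$\frac d{dt}\|w\|_2^2+2\|B_1-B_2\|_2^2=-(B_1+B_2,[w\times w]).\tag{6}$$

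*Proof.* Let $\varphi\in C_c^\infty(\mathbb R^3;\mathfrak k)$. For a smooth connection, the Bianchi identity and Stokes' theorem give
$$(B,\nabla_A\varphi)=\int_{\partial M}\langle B\cdot\nu,\varphi\rangle=\int_{\partial M}\big\langle\nu\times A,\nabla\varphi+\tfrac12[A,\varphi]\big\rangle.$$
The outer two expressions are continuous in $A\in W_1$, so they agree for our solution. Hence $\operatorname{div}_AB=0$, and $B\cdot\nu=0$ in case (D). Thus $B\in\tilde H_1$ in both cases.

By (3),
$$(E,\nabla_A\varphi)=-(B,\operatorname{curl}_A\nabla_A\varphi)=-(B,[B,\varphi])=0$$
for $\varphi$ supported in the interior, and for all $\varphi$ in case (N). So $\operatorname{div}_AE=0$. Integrating in time gives
$$\operatorname{div}(A(t)-A(s))=-\int_s^t[A\cdot E],\tag{7}$$
and also $(A(t)-A(s))\cdot\nu=0$ in case (N). Thus $A(t)-A(s)\in H_1$ in both cases.

Finally, either $B_j\times\nu=0$ or $w\times\nu=0$, so (3) gives
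$$\tfrac12\tfrac d{dt}\|w\|_2^2=-(B_1,\operatorname{curl}_{A_1}w)+(B_2,\operatorname{curl}_{A_2}w).$$
These two covariant curls equal $B_1-B_2+\frac12[w\times w]$ and $B_1-B_2-\frac12[w\times w]$ respectively. This proves (6). ∎

**Lemma 5.** *We have $E\in L^2_{\rm loc}((0,T);H_1)$. The functions $\|B\|_2^2$ and $\|E\|_2^2$ are locally absolutely continuous, and for some $c>0$,*
$$\frac d{dt}\|B\|_2^2=-2\|E\|_2^2,\qquad\frac d{dt}\|E\|_2^2+cN_A(E)^2\lesssim(1+\|B\|_2^4)\|E\|_2^2.\tag{8}$$

*Proof.* Work on compact subintervals of $(0,T)$. There $\|A\|_6$, $\|B\|_2$ and $\|E\|_2$ are bounded. So is $\|B\|_6$, because (5) and Lemma 4 give
$$\|B\|_6^2\lesssim\|E\|_2^2+(1+\|B\|_2^4)\|B\|_2^2.\tag{9}$$
For small $h>0$ put $E_h=(A(\cdot+h)-A)/h\in H_1$ and $F_h=(B(\cdot+h)-B)/h$. Then $E_h\to E$ in $L^2$, locally uniformly in time, and
$$\operatorname{curl}E_h=F_h-\tfrac12[(A(\cdot+h)+A)\times E_h],\qquad\operatorname{div}E_h(t)=-\frac1h\int_t^{t+h}[A\cdot E].\tag{10}$$
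The bracket terms are bounded in $L^{3/2}$, so (2) gives $\|E_h\|_3\lesssim1+\|F_h\|_2$. Apply (6) to $A(\cdot+h)$ and $A$, and use Hölder's inequality with exponents $6,2,3$:
$$\frac d{dt}\|E_h\|_2^2+2\|F_h\|_2^2=-(B(\cdot+h)+B,[E_h\times E_h])\lesssim1+\|F_h\|_2.\tag{11}$$
Hence $F_h$ is bounded in $L^2_{\rm loc}L^2$, $E_h$ is bounded in $L^2_{\rm loc}L^3$, and $E\in L^2_{\rm loc}L^3$. Returning to (10), we see that $E_h$ is bounded in $L^2_{\rm loc}H_1$. So $E$ lies in that space, and its time averages $E_h$ converge to it there.

Letting $h\to0$ in (10) gives $B'=\operatorname{curl}_AE$. By (3), this gives the first part of (8). Letting $h\to0$ in the identity in (11) gives
$$\tfrac d{dt}\|E\|_2^2+2\|\operatorname{curl}_AE\|_2^2=-2(B,[E\times E]).$$
Since $\operatorname{div}_AE=0$, Lemma 1 gives the second part of (8). ∎

**Proposition 6.** *Suppose that $A$ has finite $a$-action, with $\frac12\le a<1$. Then*
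$$\int_0^T\big(t^{1-a}\|E\|_2^2+t^{2-a}\|E\|_{H_1}^2\big)\,dt<\infty,\tag{12}$$
$$\int_0^Tt\|B\|_\infty^2\,dt<\infty.\tag{13}$$
*If also $A(\tau)\in H_1$ for some $\tau$, then $A$ extends to an element of $C([0,T];H_a)\cap C((0,T];H_1)$.*

*Proof.* By (8), $\|B\|_2$ is nonincreasing. Therefore
$$t^{1-a}\|B(t)\|_2^2\le\int_0^Ts^{-a}\|B\|_2^2\,ds<\infty,$$
and so $1+\|B(t)\|_2^4\lesssim t^{-1}$. Write $N=N_A(E)$. Integrating (8) gives
$$\int_s^T\|E\|_2^2\,dt\le\|B(s)\|_2^2,\qquad\int_s^TN^2\,dt\lesssim\|E(s)\|_2^2+\int_s^Tt^{-1}\|E\|_2^2\,dt.$$
Multiply these by $s^{-a}$ and $s^{1-a}$ respectively, and integrate over $(0,T)$. Fubini's theorem gives
$$\int_0^T\big(t^{1-a}\|E\|_2^2+t^{2-a}N^2\big)\,dt<\infty.\tag{14}$$
In particular $\int_0^Tt^{3/2}\|E\|_6^2\,dt<\infty$. By Cauchy–Schwarz,
$$\|A(t)\|_6\le\|A(T/2)\|_6+\Big|\int_t^{T/2}\|E\|_6\Big|\lesssim t^{-1/4}.$$
Consequently
$$\|E\|_{H_1}\lesssim N+\|A\|_6\|E\|_2^{1/2}\|E\|_6^{1/2}\lesssim N+t^{-1/2}\|E\|_2,$$
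and (14) implies (12). The last assertion of the proposition follows from (12) and Lemma 2, since $A(t)=A(\tau)+\int_\tau^tE$.

To prove (13), fix a time at which $E\in H_1$. Then $A,B,E\in L^2\cap L^6$, $B\in\tilde H_1$, and
$$\operatorname{curl}B=-E-[A\times B],\qquad\operatorname{div}B=-[A\cdot B].$$
Applying (F1) with $p=3,4,6$ in turn gives $B\in W^{1,3}\subset L^{12}$, then $B\in W^{1,4}\subset L^\infty$, then $B\in W^{1,6}$. By the Gagliardo–Nirenberg inequality,
$$\|B\|_\infty^2\lesssim\|B\|_6\|B\|_{W^{1,6}}\lesssim\|B\|_6\big(\|B\|_6+\|E\|_6+t^{-1/4}\|B\|_\infty\big).$$
Absorb the last term and use (9):
$$t\|B\|_\infty^2\lesssim t^{3/2}\|E\|_6^2+t^{1/2}\|B\|_6^2\lesssim t^{3/2}N^2+t^{1/2}\|E\|_2^2+t^{-1/2}\|B\|_2^2.$$
The right side is integrable, by (14) and finite action. ∎

**Proof of part 4 of the Theorem.** Let $w=A_1-A_2$ be the difference of the two solutions on a finite interval $(0,T)$. Their initial values agree, so (12) with $a=\frac12$ gives
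$$\|w(s)\|_2\le\int_0^s(\|A_1'\|_2+\|A_2'\|_2)\lesssim s^{1/4}.$$
By (13) and Cauchy–Schwarz, $\int_s^t\|B_j\|_\infty\lesssim\sqrt{\log(t/s)}$. Now (6) and Gronwall's inequality give, for $0<s<t<T$,
$$\|w(t)\|_2^2\lesssim s^{1/2}\exp\big(c\sqrt{\log(t/s)}\big).$$
Letting $s\downarrow0$ gives $w(t)=0$. ∎

## 4. Local existence

Write $B_C$ for the curvature of $C$, and consider the parabolic equation
$$C'=-\operatorname{curl}_CB_C+\nabla_C\operatorname{div}C=\Delta C+Q(C).\tag{15}$$
Here $Q=Q_2+Q_3$, where $Q_2(C)$ is bilinear in $C$ and $\nabla C$, and $Q_3(C)$ is cubic in $C$, both with constant coefficients. Since $H_1\subset L^6$, the maps $Q_2:H_1\to L^{3/2}\subset H_{-1/2}$ and $Q_3:H_1\to L^2$ come from bounded multilinear maps.

**Lemma 7.** *Let $A_0\in H_a$ with $\frac12\le a<1$. For some $T>0$, equation (15) has a solution with values in $H_2$ that lies in $C^\infty((0,T);W^{m,2})$ for every $m$ and satisfies*
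$$C(t)\to A_0\text{ in }L^2\text{ as }t\downarrow0,\qquad\sup_t\|C(t)\|_3<\infty,\qquad\int_0^Tt^{-a}\|C\|_{H_1}^2\,dt<\infty.$$
*If $A_0\in H_1$, then $C$ is bounded in $H_1$, and $T$ can be chosen to depend only on an upper bound for $\|A_0\|_{H_1}$.*

*Proof.* We use complex time, so that smoothness in $t$ is automatic. For $T\le1$ let $\Sigma=\{0<|t|<T,\ |\arg t|<\pi/4\}$. By the spectral theorem,
$$\|e^{t\Delta}\|_{H_r\to H_s}\lesssim|t|^{-(s-r)/2}\qquad(t\in\Sigma,\ r\le s).\tag{16}$$
For holomorphic maps $C$ from $\Sigma$ to the complexification of $H_1$, consider the three norms
$$\|C\|_X=\sup_{t\in\Sigma}|t|^{1/4}\|C(t)\|_{H_1},\qquad\|C\|_Y^2=\int_0^Tt^{-a}\|C\|_{H_1}^2\,dt,\qquad\|C\|_Z=\sup_{0<t<T}\|C(t)\|_{H_1}.$$
For $0<\sigma<1$, the dilation $C\mapsto C(\sigma\,\cdot)$ increases each of them by a factor of at most $\sigma^{-1/4}$.

We solve $C=U+\Phi(C)$ in the Banach space $X$, where
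$$U(t)=e^{t\Delta}A_0,\qquad\Phi(C)(t)=t\int_0^1e^{(1-\sigma)t\Delta}Q(C(\sigma t))\,d\sigma.$$
Suppose $\|C\|_X,\|\tilde C\|_X\le\delta\le1$. Applying (16) with $r=-\frac12$ to $Q_2$ and with $r=0$ to $Q_3$ gives
$$\|(\Phi(C)-\Phi(\tilde C))(t)\|_{H_1}\le c\delta\int_0^1\kappa(\sigma)\,\|(C-\tilde C)(\sigma t)\|_{H_1}\,d\sigma,$$
where $c$ depends only on $M$ and $K$, and
$$\kappa(\sigma)=(1-\sigma)^{-3/4}\sigma^{-1/4}+(1-\sigma)^{-1/2}\sigma^{-1/2}.$$
Since $\kappa(\sigma)\sigma^{-1/4}$ is integrable, $\Phi(C)$ is holomorphic. Moreover, by Minkowski's inequality we can fix $\delta$, independent of $T$ and $A_0$, such that $\Phi$ is $\frac12$-Lipschitz on the ball $\|C\|_X\le\delta$ *in each of the three norms*.

We have $\|U\|_X\lesssim\|A_0\|_{H_{1/2}}$, and $\|U\|_X\le T^{1/4}\|A_0\|_{H_1}$ if $A_0\in H_1$. Since $H_1$ is dense in $H_{1/2}$, it follows that $\|U\|_X\to0$ as $T\to0$. Choose $T$ with $\|U\|_X\le\delta/2$. For $A_0\in H_1$, this choice depends only on a bound for $\|A_0\|_{H_1}$.

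The Picard iterates starting from $0$ are real for real $t$, stay in the ball, and converge in $X$ to a fixed point $C$. In each of the three norms they are bounded by twice the norm of $U$. By Fatou's lemma, so is $C$. The spectral theorem gives $\|U\|_Z\le\|A_0\|_{H_1}$. It also gives $\|U\|_Y\lesssim\|A_0\|_{H_a}$, because
$$\int_0^1t^{-a}\mu\,e^{-2t(\mu-1)}\,dt\lesssim\mu^a\qquad(\mu\ge1).$$
Next, (16) gives $\|\Phi(C)(t)\|_{H_s}\lesssim t^{1/4-s/2}$ for $s=0,\frac12$. Hence $C(t)\to A_0$ in $L^2$, and $C$ is bounded in $H_{1/2}\subset L^3$.

It remains to prove regularity. Being holomorphic, $C$ is a smooth map from $(0,T)$ to $H_1$. The integral equation gives (15) in $H_{-1}$, that is,
$$C=L^{-1}\big(C-C'+Q(C)\big).$$
The expression in parentheses is smooth into $H_{-1/2}$, so $C$ is smooth into $H_{3/2}\subset W^{1,3}$. Then $Q(C)$ is smooth into $L^2$, so $C$ is smooth into $H_2$. Finally, if $C$ is smooth into $W^{m,2}$ with $m\ge2$, then $Q(C)$ is smooth into $W^{m-1,2}$, and $C$ is smooth into $W^{m+1,2}$ by (F3). ∎

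**Proposition 8.** *With $A_0$, $C$ and $T$ as in Lemma 7, there are $g\in\mathcal G_{1+a}$ and an admissible solution $\hat A$ on $(0,T)$ with values in $H_1$ and initial value $A_0^g$. Its curvature satisfies $\|\hat B(t)\|_2\lesssim\|C(t)\|_{H_1}$, so it has finite $a$-action.*

*Proof.* Let $\tau=T/2$ and solve
$$k'=-(\operatorname{div}C)\,k,\qquad k(\tau)=I.$$
Then $k$ takes values in $K$. Also $k-I\in C^\infty((0,T);W^{m,2})$ for all $m\ge2$, because $W^{m,2}$ is a Banach algebra. Put $\hat A=C^k$. Its curvature is $\hat B=k^{-1}B_Ck$, and by (15),
$$\hat A'=k^{-1}\big(C'+\nabla_C(k'k^{-1})\big)k=-k^{-1}(\operatorname{curl}_CB_C)k=-\operatorname{curl}_{\hat A}\hat B.$$

We check the boundary conditions using (F3). In case (N), both $\operatorname{curl}C$ and $[C\times C]$ are normal on $\partial M$, so $\hat B\times\nu=0$. In case (D), $\operatorname{div}C=0$ on $\partial M$, so $k=I$ there and $\hat A\times\nu=0$. Thus $\hat A$ is admissible.

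Moreover $\hat A(\tau)=C(\tau)\in H_1$, and
$$\|\hat B\|_2\lesssim(1+\|C\|_3)\|C\|_{H_1}\lesssim\|C\|_{H_1}.$$
By Proposition 6, $\hat A$ takes values in $H_1$ and has a limit $\hat A(0)$ in $H_a$.

The function $\|k'\|_2\lesssim\|C\|_{H_1}$ is integrable. So $k(t)-I\to g-I$ in $L^2$ as $t\downarrow0$, for some $g:M\to K$. Since $k$ is uniformly bounded,
$$\nabla k=k\hat A-Ck\longrightarrow g\hat A(0)-A_0g\quad\text{in }L^2.$$
Therefore $k(t)-I\to g-I$ in $W_1$, $g=I$ on $\partial M$ in case (D), and
$$g^{-1}\nabla g=\hat A(0)-g^{-1}A_0g.\tag{17}$$
This says that $\hat A(0)=A_0^g$. Both $\hat A(0)$ and $A_0$ lie in $H_a\subset L^3$, so (17) gives $\nabla g\in L^3$. Lemma 3 now shows that the right side of (17) lies in $H_a$. Hence $g\in\mathcal G_{1+a}$. ∎

## 5. Global existence

To continue a solution we need to restart it without changing gauge.

**Lemma 9.** *If $A_0\in H_1$, there is an admissible solution on $(0,T)$ with initial value $A_0$ and with $\|B\|_2$ bounded. Here $T>0$ depends only on an upper bound for $\|A_0\|_{H_1}$.*

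*Proof.* Apply Proposition 8 with $a=\frac78$, and put $A=\hat A^{g^{-1}}$ and $E=A'=g\hat A'g^{-1}$. By Lemmas 3, 4 and 7, $A$ is an almost strong solution with initial value $A_0$. It satisfies $B(t)\in\tilde H_1$ and $\operatorname{div}_AE=0$, and $\|B\|_2$ is bounded.

By Hölder's and Young's inequalities,
$$t^{7/8}\|E\|_4^2\le t^{1/8}\|E\|_2^2+t^{9/8}\|E\|_6^2.$$
The right side is integrable, by (12) for $\hat A$. Hence $\int_0^T\|E\|_4\,dt<\infty$, and $A$ is bounded in $L^4$.

Consider
$$A(t)-A(s)=g\big(\hat A(t)-\hat A(s)\big)g^{-1}\in H_1.\tag{18}$$
Its divergence is $-\int_s^t[A\cdot E]$, and its curl is the increment of $B-\frac12[A\times A]$. Both are bounded in $L^2$, uniformly in $s$ and $t$. Letting $s\downarrow0$ and using weak compactness gives $A(t)-A_0\in H_1$. So $A(t)\in H_1$, and (18) shows that $A\in C((0,T);H_1)$. Thus $A$ is strong and admissible. ∎

**Proof of parts 1–3 of the Theorem.** Take $g$ and $\hat A$ from Proposition 8. By part 4, $\hat A$ has a maximal admissible extension to an interval $(0,T^*)$.

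Suppose that $T^*<\infty$. By Proposition 6, $\hat A(t)$ is bounded in $H_1$ as $t\uparrow T^*$. For every $t_0$ close to $T^*$, Lemma 9 gives an admissible solution starting from $\hat A(t_0)$, with a lifetime independent of $t_0$. By part 4, it agrees with $\hat A(t_0+\cdot)$ wherever both are defined. For $t_0$ close enough to $T^*$ this extends $\hat A$ beyond $T^*$, a contradiction. So $T^*=\infty$.

By Proposition 6 and Lemma 4, $\hat A\in C([0,\infty);H_a)$, and for $t>0$ we have $\hat A(t)\in H_1$ and $\hat B(t)\in\tilde H_1$. Put
$$A(t)=\hat A(t)^{g^{-1}}=A_0+g\big(\hat A(t)-\hat A(0)\big)g^{-1}.$$
By Lemma 3, $A$ is an almost strong solution in $C([0,\infty);H_a)$ with initial value $A_0$. Its curvature $g\hat Bg^{-1}$ lies in $\tilde H_1$ and has the same $L^2$ norm as $\hat B$, so $A$ has finite $a$-action. Since $A^g=\hat A$, the proof is complete. ∎
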